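\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[colorlinks=false,breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathcal C}
\newcommand{\sm}{\setminus}

\begin{document}

\title{On co-compact actions on planar surfaces\\ and planar Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Georgakopoulos proved that a finitely generated group with a faithful, properly
discontinuous action on a planar surface also has a co-compact one, possibly on
another planar surface. He characterised these groups as those having a
covariantly embedded Cayley graph, and as those having a covariantly embedded
Cayley multi-graph with finite faces.

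We give a short proof of this theorem, orientation-reversing actions included.
The co-compact action is obtained by cutting a hyperbolic subsurface along its
convex closed geodesics and doubling the pieces. The proof does not use
accessibility, finite presentability, or embeddings of Freudenthal
compactifications of graphs.
\end{abstract}

\section{Introduction}

Groups acting discontinuously on a domain of the sphere have been studied since
Klein and Poincar\'e, the main examples being the Kleinian function groups.
Their topology is described by Maskit's planarity theorem \cite{Mas}, and
Levinson \& Maskit \cite{LevMas} related them to plane drawings of Cayley graphs.

A \emph{planar surface} is a space homeomorphic to a connected open subset of
$\BS^2$. An embedding of a Cayley graph in $\BS^2$ is \emph{covariant} if the
group preserves the set of its facial paths; see Section~\ref{defs} for details.
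The purpose of this paper is to give a simple proof of the main result
of~\cite{Geo}.

\begin{theorem}[Georgakopoulos]\label{main}
The following conditions on a finitely generated group $\Gamma$ are equivalent.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $\Gamma$ acts faithfully and properly discontinuously by
homeomorphisms on some planar surface.
\item\label{B} Some Cayley graph of $\Gamma$ has a covariant embedding.
\item\label{C} Some Cayley multi-graph of $\Gamma$ has a covariant embedding in
which all facial paths are finite.
\item\label{D} $\Gamma$ acts faithfully, properly discontinuously and
co-compactly by homeomorphisms on the sphere, the plane, the open annulus or the
Cantor sphere.
\end{enumerate}
\end{theorem}

The proof in \cite{Geo} goes from \ref{A} to \ref{B}, and reaches \ref{D} through
the work of Richter \& Thomassen \cite{RiTh} on embeddings of Freudenthal
compactifications. For \ref{C} it also needs the finite presentability of planar
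groups \cite{Droms}, the accessibility of finitely presented groups
\cite{DunAcc}, a theorem on cut spaces \cite{DiDu}, and a theorem on infinite
faces \cite{Kron}. We use none of these. We go from \ref{A} to \ref{D} without
passing through \ref{B}, a route left open in \cite[Section~1]{Geo}, and then
read off \ref{B} and \ref{C} from a triangulation. Our tools are textbook facts
about surfaces and hyperbolic geodesics, and three classical results that
\cite{Geo} also relies on: the orbifold structure of the quotient, Richards'
classification of surfaces, and Hopf's theorem on ends.

Several of the ideas below come from earlier work. Lemma~\ref{convex} is a form
of Maskit's planarity theorem, and the idea of exchanging arcs between shortest
loops goes back at least to his proof \cite{Mas}. We prove the lemma from
scratch. Bowditch \cite{Bow} gives a modern account of that theorem, and of the
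resulting classification of the groups in \ref{A} in the orientation-preserving
case. Hamann \cite{Ham} and Giocanti \cite{Gio} prove analogues for planar graphs.

The work closest to ours is Dunwoody's \cite[Section~2]{DunPla}. Given an
orientation-preserving co-compact action on a planar surface with boundary, he
uses tracks to cut the surface into pieces that become simply connected when
capped off, and then determines their stabilisers. We make the same kind of
decomposition, but with a canonical family of circles that is found in one step
and is preserved by orientation-reversing elements too. We then double the
pieces, which removes the need to know anything about their stabilisers.
Finally, the contraction in Section~\ref{tograph} is due to Babai \cite{Bab}, and
serves the same purpose in \cite{Geo}.

\subsection{Proof ideas}

The main implication is \ref{A} $\to$ \ref{D}. Since $\Gamma$ is finitely
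generated, it acts co-compactly on a connected subsurface $N$ of the given
surface. We have to get rid of the boundary of $N$ without creating genus.
Boundary circles can be capped off with discs, so the difficulty lies in the
boundary lines.

If $N$ is simply connected, we can glue a second copy of $N$ to it along the
boundary. For example, this turns a strip on which $\Z$ acts into an open
annulus. In general the double of $N$ has handles, so we modify the second copy
before glueing it on: we cut it along an invariant family of disjoint circles and
cap off the pieces, in such a way that they become simply connected.

To find the circles, we give $N$ an invariant hyperbolic metric and take all the
simple closed geodesics that are convex subsets of $N$. A shortest counterexample
shows that they normally generate $\pi_1(N)$. Two of them cannot cross exactly
once, by planarity, and they cannot cross more than once, by convexity.

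For \ref{D} $\to$ \ref{B},\,\ref{C} we contract a tree and its translates in the
dual graph of an invariant triangulation. To return to \ref{A}, we thicken the
Cayley graph into a surface.

\section{Definitions}\label{defs}

\subsection{Graphs}

Graphs are regarded as 1-complexes, and may have loops and parallel edges. A
\emph{path} may be finite, a ray, a double ray, or closed. Closed paths are called
\emph{cycles}; they include loops and pairs of parallel edges.

Two distinct edges belong to the same \emph{block} if and only if they lie on a
common cycle. Distinct blocks share at most one vertex, and a block with more
than one edge stays connected when a vertex is removed. The incidence graph
between the vertices and the blocks of a connected graph is a tree \cite{Die}.

\subsection{Embeddings in the sphere}\label{emb}

An \emph{embedding} of a graph $G$ is a homeomorphism onto a subspace of $\BS^2$,
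which we identify with $G$. As $\BS^2$ is metrizable, $G$ is then locally finite.
The \emph{faces} are the components of $\BS^2\sm G$, and a path is \emph{facial}
if it lies in the boundary of a face.

By the Schoenflies theorem \cite{Moise}, each point of $G$ has a \emph{star
neighbourhood} in $\BS^2$: a topological open disc which meets $G$ in finitely
many radii. Thus the edges at a vertex are cyclically ordered, and each edge has
two \emph{sides}. Each side lies in a single face, and an edge is in the boundary
of a face $F$ exactly when one of its sides lies in $F$. If two edges of a subgraph
$B$ are consecutive among the edges of $B$ at a vertex $v$, then the two sides that
face each other there form a \emph{corner} of $B$ at~$v$.

\subsection{Group actions}

An action of $\Gamma$ on a space $X$ is \emph{properly discontinuous} if every
compact $K\subseteq X$ meets $gK$ for only finitely many $g\in\Gamma$. It is
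\emph{co-compact} if $X/\Gamma$ is compact. A compact set meets only finitely many
members of a locally finite family, which gives the following criterion.
\begin{equation}\label{tiles}
\parbox{0.86\textwidth}{If $\Gamma$ permutes a locally finite cover of $X$ by
compact sets, each with finite stabiliser, then the action is properly
discontinuous. If these sets fall into finitely many orbits, then it is also
co-compact.}
\end{equation}

Let $S$ be a multi-set generating $\Gamma$. The corresponding \emph{Cayley
multi-graph} has vertex set $\Gamma$ and an edge from $g$ to $gs$ for each
$g\in\Gamma$ and $s\in S$. An involution in $S$ gives rise to pairs of parallel
edges, and we allow it to be represented by single edges instead; both forms are
used in \cite[Sections~10 and~12]{Geo}. Thus the Cayley multi-graphs of $\Gamma$
are the connected graphs with a $\Gamma$-action that is free and transitive on
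the vertices, $S$ having one element for each orbit of edges. We speak of a
\emph{Cayley graph} if $S$ has no repetitions and does not contain the identity.

\subsection{Covariant embeddings}

An embedding of a Cayley multi-graph of $\Gamma$ is \emph{covariant} if $gW$ is
facial for every facial path $W$ and every $g\in\Gamma$. Closed paths are included
here, in agreement with \cite[Sections~5 and~6]{Geo}, where the condition is
applied to face-boundaries and facial walks. Without them the definition would say
nothing about faces bounded by a loop or by two parallel edges. For Cayley graphs
they can be left out; see Remark~\ref{open}.

\subsection{Surfaces}

A \emph{surface} is a connected metrizable 2-manifold, possibly with boundary. A
\emph{circle} is a simple closed curve. A surface has \emph{genus zero} if each of
its compact subsets embeds in $\BS^2$. In that case every circle in its interior
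is two-sided and separates it, by the Jordan curve theorem.

To \emph{cap off} a boundary circle is to attach the cone over it. Since we use
cones, group actions extend canonically over the caps. The \emph{double} of a
surface consists of two copies of it glued along the boundary by the identity.
The \emph{Cantor sphere} is the complement of a Cantor set in $\BS^2$.

\section{Preliminaries}

\subsection{Invariant triangulations}

By Ker\'ekj\'art\'o's theorem, a finite group of homeomorphisms of a surface is
conjugate, near an interior fixed point, to a subgroup of $O(2)$; see \cite{Kol}.
The quotient of a faithful, properly discontinuous action is therefore a
2-orbifold \cite[\S2]{Sco}. Triangulating it \cite{Moise}, with the singular set
as a subcomplex, and lifting gives the following classical fact.

\begin{theorem}\label{triang}
A surface without boundary on which $\Gamma$ acts faithfully and properly
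discontinuously has a triangulation on which $\Gamma$ acts simplicially.
\end{theorem}

We always pass to the barycentric subdivision, so that an element preserving a
simplex fixes it pointwise. An element fixing a triangle also fixes the three
adjacent triangles, hence all triangles, and so it is trivial. Therefore
\begin{equation}\label{free}
\parbox{0.86\textwidth}{$\Gamma$ acts freely on the set of triangles. A
non-trivial element that fixes a point other than a vertex fixes an edge pointwise
and swaps the two triangles containing it, so it reverses the orientation.}
\end{equation}

\subsection{The theorems of Richards and Hopf}

\begin{theorem}[\cite{Ric}]\label{richards}
Let $Y$ be a surface of genus zero without boundary. Then its space of ends is
homeomorphic to a compact totally disconnected set $Z\subset\BS^2$, and $Y$ is
homeomorphic to $\BS^2\sm Z$ for every such $Z$.
\end{theorem}

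\begin{theorem}[\cite{Hopf}]\label{hopf}
If a surface admits a properly discontinuous, co-compact group action, then its
space of ends has at most two points or is a Cantor set.
\end{theorem}

\subsection{Geodesics on hyperbolic surfaces}\label{hyp}

Let $Q$ be a compact orientable hyperbolic surface whose boundary is piecewise
geodesic, with interior angles at most $\pi$. Let $N$ be a covering surface of $Q$
with the lifted metric. Their universal cover is a closed convex subset of the
hyperbolic plane, and the following facts are standard; see
\cite[Chapter~1]{Bus}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Any two points of $N$ are joined by a shortest path, and every
shortest path is a geodesic. A closed geodesic is either a boundary component or
disjoint from the boundary.
\item\label{H2} Every non-contractible loop in $N$ that is not a closed geodesic
is freely homotopic to a strictly shorter closed geodesic.
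\item\label{H3} Below any given bound, the closed geodesics of $Q$, and hence
those of $N$, have only finitely many different lengths.
\item\label{H4} Every family of disjoint simple closed geodesics in $Q$ is finite
(because they are non-contractible and pairwise non-homotopic).
\end{enumerate}

\subsection{Building surfaces of genus zero}

\begin{lemma}\label{tree}
Suppose that surfaces of genus zero are glued together in the pattern of a tree,
each edge of the tree corresponding to a glueing along one boundary circle or one
compact boundary arc. If these circles and arcs are disjoint and form a locally
finite family, then the resulting surface has genus zero.
\end{lemma}
\begin{proof}
Every compact subset lies in a union of finitely many spheres with holes, glued in
the pattern of a finite subtree. Glueing two spheres with holes along one boundary
circle or arc gives a sphere with (possibly no) holes.
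\end{proof}

\begin{lemma}\label{double}
The double of a simply connected surface $P$ with $\partial P\neq\emptyset$ has
genus zero.
\end{lemma}
\begin{proof}
Let $K\subseteq P$ be a compact subsurface. Each boundary circle of $K$ is
contractible in $P$, and so bounds a disc in $P$ \cite[Theorem~1.7]{Eps}. Such a
disc either contains $K$ or meets $K$ only in that circle. If the latter held for
all these discs, their union with $K$ would be a closed surface, hence all of $P$,
although $\partial P\neq\emptyset$. So $K$ lies in a closed disc $D\subseteq P$.

Thus every compact subset of the double lies in two copies of a disc $D$ glued
along the closed subset $D\cap\partial P$ of $\partial D$. This space embeds in
$\BS^2$: map the two copies to the two hemispheres, and push the rest of their
boundaries off the equator.
\end{proof}

\section{Separating planar surfaces with convex circles}

Let $N\to Q$ be as in Section~\ref{hyp}. A \emph{convex circle} is a simple closed
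geodesic $C\subset N$ that contains every shortest path in $N$ between two points
of~$C$. The family $\cc$ of all convex circles is preserved by every isometry
of~$N$.

\begin{lemma}\label{convex}
Suppose that $N$ embeds topologically in $\BS^2$ and that the covering $N\to Q$ is
regular. Then the members of $\cc$ are pairwise disjoint, form a locally finite
family, and normally generate $\pi_1(N)$.
\end{lemma}
\begin{proof}
Two distinct simple closed geodesics meet in finitely many points, and cross at
each of them. By the Jordan curve theorem, if they meet at all then they share two
points. If both are convex, they also share a shortest path between these points,
which is impossible. So the members of $\cc$ are disjoint.

As $\cc$ is invariant under the deck group, a crossing or self-crossing among the
images of its members in $Q$ would lift to a crossing of members of $\cc$. These
images are therefore simple closed geodesics, any two of them equal or disjoint.
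By \ref{H4} there are finitely many of them. The members of $\cc$ are the
components of their preimages, so $\cc$ is locally finite.

Let $K$ be the normal subgroup of $\pi_1(N)$ generated by $\cc$, and suppose that
$K\neq\pi_1(N)$. By \ref{H2} and \ref{H3} there is a shortest loop $D$ whose
conjugacy class is not in $K$, and every such loop is a closed geodesic. Moreover
$D$ is simple, since otherwise it would be the product of two shorter loops. As
$D\notin\cc$, some shortest path $A$ from a point $p\in D$ to a point $q\in D$ is
not contained in $D$. Being a geodesic, $A$ is then not tangent to $D$ at $p$.

Write $D=D_1D_2$, where $D_1$ runs from $p$ to $q$. Since $A$ is no longer than
either $D_1$ or $D_2$, the loops $D_1A^{-1}$ and $AD_2$ are no longer than $D$.
Neither is a closed geodesic, as both change direction at $p$. Hence both lie in
$K$. But $D$ is homotopic to their product, a contradiction.
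\end{proof}

\section{From actions on planar surfaces to co-compact actions}

This section contains the implication \ref{A} $\to$ \ref{D}. We first restrict the
action to a co-compact subsurface, and then close up its boundary.

\begin{lemma}\label{core}
Let a finitely generated group $\Gamma$ act faithfully and properly
discontinuously on a planar surface $X$. Then $\Gamma$ acts faithfully, properly
discontinuously and co-compactly on a subsurface $N\subset X$. Moreover,
$\pi_1(N)$ is normally generated by a $\Gamma$-invariant, locally finite family
$\cc$ of disjoint circles, each contained in $\partial N$ or disjoint from it.
\end{lemma}
\begin{proof}
Triangulate $X$ by Theorem~\ref{triang}, and fix a triangle $\Delta$. For each $s$
in a finite generating set, join $\Delta$ to $s\Delta$ by a finite sequence of
triangles in which consecutive ones share an edge. Let $\mathcal T$ consist of all
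translates of $\Delta$ and of these triangles. It has finitely many orbits, and any
two of its members are joined by such a sequence within $\mathcal T$.

In each triangle of $\mathcal T$ take the hexagon on which all barycentric
coordinates are at most $2/3$, and let $N$ be the union of these hexagons. Two
hexagons meet only if their triangles share an edge, and then they meet in its
middle third. So $N$ is a surface, and $\Gamma$ acts on it properly discontinuously
and co-compactly. By \eqref{free} this action is faithful, and the
orientation-preserving subgroup $\Gamma^+$, which has index at most~$2$, acts
freely.

Identify every hexagon with the regular right-angled hyperbolic hexagon, using one
fixed homeomorphism that respects the six symmetries of the triangle. This gives
$N$ a $\Gamma$-invariant hyperbolic metric in which the boundary is piecewise
geodesic, with angles $\pi/2$ or $\pi$. Now apply Lemma~\ref{convex} and \ref{H1}
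to the regular covering $N\to N/\Gamma^+$.
\end{proof}

\begin{lemma}\label{AD}
Every finitely generated group satisfying \ref{A} satisfies \ref{D}.
\end{lemma}
\begin{proof}
Take $N$ and $\cc$ from Lemma~\ref{core}, and obtain $M$ by capping off all
boundary circles of $N$. Then $M$ has genus zero by Lemma~\ref{tree}, and
$\partial M$ consists of lines. The circles of $\cc$ lie in the interior of $M$ and
normally generate $\pi_1(M)$.

Call the closures of the components of $M\sm\bigcup\cc$ the \emph{pieces}. Since
every circle of $\cc$ separates $M$, the pieces are glued along $\cc$ in the pattern
of a tree. For a piece $P$, let $\widehat P$ be a copy of $P$ with all its boundary
circles capped off. Its boundary is a copy of $P\cap\partial M$. We claim that
\begin{equation}\label{sc}
\text{$\widehat P$ is simply connected.}
\end{equation}
For each circle $C\in\cc$ contained in $P$, let $M_C$ be the closure of the
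component of $M\sm C$ that misses $P$. The sets $M_C$ are disjoint, and together
with $P$ they cover~$M$. By Tietze's theorem, the identity of $C$ extends to a
continuous map from $M_C$ to the cap on $C$. Thus the inclusion $P\to\widehat P$
extends to a continuous map $r\colon M\to\widehat P$. The homomorphism
$r_*\colon\pi_1(M)\to\pi_1(\widehat P)$ is surjective, because
$\pi_1(P)\to\pi_1(\widehat P)$ is. It is also trivial, because $r$ maps every circle
of $\cc$ into a cap. This proves \eqref{sc}.

For every piece $P$ that meets $\partial M$, glue $\widehat P$ to $M$ along
$P\cap\partial M$. Each line of $\partial M$ lies in exactly one piece, so the result
is a surface $Y$ without boundary. The circles of $\cc$, taken in $M\subseteq Y$, cut
$Y$ in the same tree pattern as they cut $M$. Each of the resulting parts is either
a piece $P$ missing $\partial M$, or a union $P\cup\widehat P$. The latter is
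contained in the double of $\widehat P$, and so has genus zero by \eqref{sc} and
Lemma~\ref{double}. By Lemma~\ref{tree}, $Y$ has genus zero.

No choices were made in building $Y$ from $N$ and $\cc$, so the faithful action of
$\Gamma$ on $N$ extends to $Y$. Now $Y$ is covered by the hexagons of $N$, the copies
of their intersections with the pieces, and the caps. This is a locally finite
family of compact sets. It has finitely many orbits, since each hexagon meets only
finitely many pieces, circles of $\cc$ and boundary circles of $N$. The stabiliser
of each member preserves a hexagon or a circle of $N$, and so is finite. By
\eqref{tiles}, the action on $Y$ is properly discontinuous and co-compact.

By Theorems~\ref{hopf} and~\ref{richards}, $Y$ is homeomorphic to $\BS^2$ with at
most two points or a Cantor set removed.
\end{proof}

\section{From co-compact actions to Cayley graphs with finite faces}\label{tograph}

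We now turn a co-compact action into a plane Cayley multi-graph, using Babai's
contraction \cite{Bab}.

\begin{lemma}\label{DBC}
Every group satisfying \ref{D} satisfies \ref{B} and \ref{C}.
\end{lemma}
\begin{proof}
Let $\Gamma$ act on $Y$ as in \ref{D}, and triangulate $Y$ by
Theorem~\ref{triang}. Draw the dual graph $H$ by joining the barycentre of each
triangle to the midpoints of its edges. Then $H$ is connected and
$\Gamma$-invariant, and the components of $Y\sm H$ are open discs with compact
closure. By \eqref{free} and co-compactness, $\Gamma$ acts freely on the vertices of
$H$, with finitely many orbits.

Let $T$ be a maximal subtree of $H$ whose vertices lie in distinct orbits. It is
finite. It also meets every orbit of vertices: otherwise some edge of $H$ would
join an orbit that meets $T$ to one that does not, and a translate of this edge
would extend $T$. Hence the trees $gT$, $g\in\Gamma$, are disjoint and contain all
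vertices of $H$.

Collapse each $gT$ to a point. These trees have a locally finite family of disjoint
disc neighbourhoods, and a disc remains a disc when a finite tree in its interior
is collapsed. So the quotient $Y'$ is homeomorphic to $Y$. The action of $\Gamma$
descends to $Y'$, and it is free and transitive on the vertices of the image $G$ of
$H$. Thus $G$ is a Cayley multi-graph of $\Gamma$, embedded in $Y'$. Each component
of $Y'\sm G$ is an open disc with compact closure, bounded by finitely many edges.

Identify $Y'$ with $\BS^2\sm Z$, where $Z$ has at most two points or is the standard
Cantor set. Then $\BS^2$ is the end compactification of $Y'$, so the action extends
to $\BS^2$. It permutes the faces of every $\Gamma$-invariant subgraph of $G$, and
therefore preserves the facial paths of any such subgraph.

In particular, $G$ is covariantly embedded. The discs above are open and closed in
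$\BS^2\sm G$, so they are faces. Every other face lies in the closed set $Z$, and so
its boundary misses $G$. Hence all facial paths are finite, which proves \ref{C}.

For \ref{B}, delete the loops of $G$, and for each neighbour $s$ of the identity
keep just one of the orbits of edges labelled $s$ or $s^{-1}$. What remains is a
$\Gamma$-invariant subgraph of $G$ and a Cayley graph of $\Gamma$.
\end{proof}

\section{From covariant embeddings to actions on planar surfaces}

It remains to thicken a covariantly embedded graph. Around a cut vertex, the facial
paths need not determine the cyclic order of the edges, so we will thicken each
block separately. The following lemma lets us compare the faces of a graph with
those of its blocks. It is well known for finite graphs, and we reduce it to that
case.

\begin{lemma}\label{faces}
Let $G$ be a graph embedded in $\BS^2$. If no cycle of $G$ separates two given
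points of $\BS^2\sm G$, then they lie in the same face.
\end{lemma}
\begin{proof}
Fix $x\in\BS^2\sm G$, and let $F$ be the set of points of $\BS^2\sm G$ that no cycle
separates from $x$. We must show that $F$ is connected. For a finite subgraph $H$,
let $F_H$ be the face of $H$ containing $x$. By the finite case, $F\subseteq F_H$.

For each $p\notin F$ there are an open set $U\ni p$ and a finite subgraph $H$ with
$U\cap F_H\subseteq F$. Indeed, if $p\notin G$, let $H$ be a cycle separating $p$ from
$x$, and let $U$ be its face containing $p$. If $p\in G$, let $U$ be a star
neighbourhood of $p$. Each of the finitely many components of $U\sm G$ either lies in
$F$ or is separated from $x$ by a cycle, and we choose $H$ to contain these cycles
and $U\cap G$.

Suppose that $F$ splits into two non-empty relatively closed sets. The set $K$ of
points of $\BS^2$ equidistant from the two is compact, misses $F$, and meets every
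connected set containing $F$. Cover $K$ by finitely many sets $U$ as above, and let
$H$ be the union of the corresponding subgraphs. Then $F_H$ is a connected set that
contains $F$ and misses $K$, a contradiction.
\end{proof}

\begin{lemma}\label{BA}
If a Cayley multi-graph $G$ of $\Gamma$ has a covariant embedding, then $\Gamma$
satisfies \ref{A}.
\end{lemma}
\begin{proof}
Let $B$ be a block of $G$ that is neither a single edge nor a cycle. We claim that
\begin{equation}\label{corners}
\parbox{0.86\textwidth}{the two sides forming a corner of $B$ lie in the same face
of $G$, and distinct corners of $B$ at the same vertex lie in distinct faces
of~$G$.}
\end{equation}
The two sides of a corner lie in the same face of $B$, so no cycle of $B$ separates
them. Any other cycle meets $B$ in at most one vertex, whose removal leaves $B$
connected, so it does not separate them either. Lemma~\ref{faces} now gives the
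first assertion. Given two corners at $v$, choose two edges of $B$ that separate them
in the cyclic order at $v$. These edges lie on a common cycle, which separates the
two corners. This proves \eqref{corners}.

A \emph{boundary walk} of $B$ is traced by following a side of an edge in both
directions, and passing at each vertex to the other side in the same corner. By
\eqref{corners}, a boundary walk runs along a single face of $G$ and visits no vertex
twice. So it is a facial cycle or a facial double ray. No two boundary walks have
the same edges, for these edges would then form all of $B$.

Conversely, let $W\subseteq B$ be a path in the boundary of a face $F$ of $G$. By
\eqref{corners}, each edge of $W$ has exactly one side in $F$, and for consecutive
edges these sides form a corner. So $W$ is contained in a boundary walk. Thus the
boundary walks of $B$ are exactly the facial cycles and facial double rays of $G$
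that lie in $B$. By covariance, each $g\in\Gamma$ maps them to the boundary walks
of~$gB$.

Let $N_B$ be obtained from $B$ by attaching $W\times[0,1]$ along $W\times\{0\}$ for
every boundary walk $W$. This is the usual ribbon surface of $B$. It has genus zero,
as each of its compact subsets embeds in a regular neighbourhood in $\BS^2$ of a
finite subgraph of $B$. For a block $B$ that is a single edge or a cycle, let
$N_B=B\times[0,1]$. Then $\Gamma$ acts on the disjoint union of all the $N_B$,
preserving the second coordinate.

To join these surfaces, take a disc $D$, and a copy $gD$ of it for each vertex $g$.
For each block $B$ containing the identity vertex, choose an arc $a_B\subset\partial
N_B$ lying over the first quarter of an edge at that vertex, and glue $a_B$ to an arc
of $\partial D$. Use disjoint arcs of $\partial D$ for distinct blocks, and transport
these glueings by $\Gamma$. Since $\Gamma$ acts freely and transitively on the
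vertices, this gives exactly one glueing for each incidence of a vertex with a
block. These incidences form a tree, so by Lemma~\ref{tree} we obtain a surface of
genus zero.

The action of $\Gamma$ on this surface is faithful, because it permutes the discs
$gD$ freely. It is properly discontinuous by \eqref{tiles}, applied to these discs
and the sets $e\times[0,1]$ over the edges $e$. The same holds for the action on the
interior of the surface, which is a planar surface by Theorem~\ref{richards}.
\end{proof}

\begin{remark}\label{open}
If $G$ is a Cayley graph, it suffices in Lemma~\ref{BA} that $\Gamma$ preserve the
facial paths that are not closed. Indeed, these already determine which cycles $C$
of a block $B$ as above are boundary walks.

If $C$ has at least three edges, then it is a boundary walk if and only if $C-e$ is
facial for every edge $e$ of $C$. To see that this is sufficient, note that each
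$C-e$ is then followed by a boundary walk on one of the two sides of $C$. For two
choices of $e$ the side is the same. The two walks then share a side of a third
edge, so they coincide and contain all of $C$.

If $C$ has two edges $e,f$, then it is a boundary walk if and only if $e$ lies on at
most one longer boundary walk. This is because $e$ lies on exactly two boundary
walks, and a Cayley graph has no three parallel edges.
\end{remark}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication \ref{A} $\to$ \ref{D} is Lemma~\ref{AD}. By Lemma~\ref{DBC}, \ref{D}
implies both \ref{B} and \ref{C}. By Lemma~\ref{BA}, each of \ref{B} and \ref{C}
implies \ref{A}.
\end{proof}

The graphs constructed in Lemma~\ref{DBC} are invariant under an action of $\Gamma$
on $\BS^2$ by homeomorphisms. So the theorem also holds if covariance is taken to
mean that the action on the embedded graph extends to the sphere.

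\end{document}
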